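\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Linear variance of real zeros]{The sharp range of weights for linear variance of real zeros of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
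We study the number of real zeros of Gaussian linear combinations of orthonormal polynomials of degree $\le n$. Suppose that near an interval the weight lies in $L^p$ and its reciprocal lies in $L^q$. We show that the variance is asymptotic to a universal multiple of the mean, and that the central limit theorem holds, whenever $3/p+2/q\le 3$. No bound on the orthonormal polynomials is assumed. For every other pair $(p,q)$ the variance can grow faster than $n$, and we find the exact exponent of its largest possible growth.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Throughout, $\mu$ is a finite positive Borel measure on $\R$ with compact infinite support, and $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, are its orthonormal polynomials. We consider
\[
G_n(x)=\sum_{j=0}^n\xi_jp_j(x),
\]
where the $\xi_j$ are independent standard Gaussian variables, and write $N_n(X)$ for the number of zeros of $G_n$ in $X\subset\R$.

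With monomials in place of the $p_j$, the mean and the variance of the number of real zeros both have order $\log n$, by theorems of Kac \cite{Kac} and Maslova \cite{Mas}. Orthogonal polynomials produce many more real zeros. Das \cite{Das} obtained the mean $n/\sqrt3+o(n)$ in the Legendre case, and Lubinsky, Pritsker and Xie \cite{LPX} extended this to a large class of weights. For trigonometric polynomials, linear variance and asymptotic normality are due to Granville and Wigman \cite{GW}; see also Aza\"{\i}s and Le\'on \cite{AL}.

The work closest to ours is that of Lubinsky and Pritsker \cite{LP}. To state their result, recall that $\mu$ is \emph{regular} if $\gamma_n^{-1/n}$ tends to the logarithmic capacity of $\supp\mu$. This holds if $\supp\mu$ is a finite union of intervals on which $\mu'>0$ a.e. \cite{ST}. Let $\nu$ be the equilibrium measure of $\supp\mu$. Put
\[
S(u)=\frac{\sin\pi u}{\pi u},\qquad S_1=\frac{\pi^2}{3}(1-S^2)-(S')^2,\qquad S_2=-S''(1-S^2)-S(S')^2,
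\]
and
\begin{equation}\label{eq:c}
\Xi=\frac{\sqrt{S_1^2-S_2^2}+S_2\arcsin(S_2/S_1)}{\pi^2(1-S^2)^{3/2}}-\frac13,\qquad c=\frac1{\sqrt3}+\int_\R\Xi(u)\,du .
\end{equation}
The zeros of the stationary Gaussian process with covariance $S$ have intensity $1/\sqrt3$ and two-point function $\Xi+1/3$, and $c$ is the positive constant of \cite{LP}. It is proved there that
\begin{equation}\label{eq:LP}
\lim_{n\to\infty}\frac1n\Var N_n([a,b])=c\,\nu([a,b])
\end{equation}
if $\mu$ is regular and, on a neighborhood of $[a,b]$, is absolutely continuous with a positive continuous density and has uniformly bounded orthonormal polynomials. Under the same hypotheses, Do, H.~Nguyen, O.~Nguyen and Pritsker \cite{DNNP} proved a central limit theorem, and Gass \cite{Gass2} found the asymptotics of all cumulants. The problem of including the endpoints of the support is raised in \cite{DNNP}.

The bound on the $p_n$ is a real restriction: Ambroladze \cite{Amb} showed that it can fail for positive continuous weights. On the other hand, Eichinger, Luki\'c and Simanek \cite{ELS} proved that the sine kernel limit behind \eqref{eq:LP} holds at almost every point where $\mu'>0$. One might therefore expect \eqref{eq:LP} for all regular measures with $\mu'>0$ a.e. We show that this is false, and we determine exactly how much integrability of $\mu'$ and $1/\mu'$ is needed on the $L^p$ scale.

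\begin{defn}\label{def}
Let $1\le p\le\infty$ and $0<q\le\infty$. A measure $\mu$ and an interval $X$ form a pair of \emph{type $(p,q)$} if one of the following holds for some finite, possibly empty, product $w_0(x)=\prod_i|x-t_i|^{\alpha_i}$ with real $t_i,\alpha_i$.
\begin{enumerate}
\item[(I)] $X=[a,b]$, where $a'<a<b<b'$, and $d\mu=w_0v\,dx$ on $[a',b']$, with $v\in L^p[a',b']$ and $1/v\in L^q[a',b']$.
\item[(II)] The support of $\mu$ is a finite union of intervals, $d\mu=w_0v\,dx$ there, with $v\in L^p(\nu)$ and $1/v\in L^q(\nu)$, and $X$ is any interval with $\nu(X)>0$. The choice $X=\R$ is allowed.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $(\mu,X)$ be of type $(p,q)$, where
\begin{equation}\label{eq:range}
\frac3p+\frac2q\le3 .
\end{equation}
Then $\liminf_{n\to\infty} n^{-1}\E N_n(X)>0$, and as $n\to\infty$,
\begin{equation}\label{eq:ratio}
\frac{\Var N_n(X)}{\E N_n(X)}\longrightarrow\sqrt3\,c,\qquad
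\frac{N_n(X)-\E N_n(X)}{\sqrt{\Var N_n(X)}}\xrightarrow{\ d\ }\mathcal N(0,1).
\end{equation}
If $\mu$ is regular, as it always is in case {\rm(II)}, then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1n\Var N_n(X)=c\,\nu(X).
\end{equation}
\end{thm}

The range \eqref{eq:range} cannot be enlarged. Outside it we obtain the optimal exponent.

\begin{thm}\label{thm:sharp}
Let $3/p+2/q>3$, and put
\[
\kappa=\frac{4(1/p+1/q)}{3+1/p+2/q}\in(1,2).
\]
\begin{enumerate}
\item[(a)] If $(\mu,X)$ is of type $(p,q)$, then $\Var N_n(X)=O(n^\kappa)$.
\item[(b)] There is a function $v\in L^p[-1,1]$, positive and continuous on $[-1,1]\setminus\{0\}$ and with $1/v\in L^q[-1,1]$, such that for the regular measure $d\mu=v\,dx/\sqrt{1-x^2}$,
\begin{equation}\label{eq:exp}
\limsup_{n\to\infty}\frac{\log\Var N_n([-\frac12,\frac12])}{\log n}=\kappa .
\end{equation}
If $p=\infty$, then $v$ is also continuous at $0$.
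\end{enumerate}
\end{thm}

The same construction shows that Szeg\H{o}'s condition gives no power saving over the trivial bound $n^2$, and that absolute continuity cannot be dropped.

\begin{thm}\label{thm:ex}
\begin{enumerate}
\item[(a)] There is a continuous function $v$ on $[-1,1]$, positive except at $0$ and with $\log v\in L^1[-1,1]$, for which the upper limit in \eqref{eq:exp} equals $2$.
\item[(b)] For each $M>0$ there is a singular measure $\mu_s$ on $[-\frac12,\frac12]$ such that, for $d\mu=dx/\sqrt{1-x^2}+d\mu_s$ on $[-1,1]$, we have $\limsup_{n\to\infty} n^{-1}\Var N_n([-\frac12,\frac12])\ge M$.
\end{enumerate}
\end{thm}

\begin{rems}
(a) The case $p=q=\infty$ of Theorem~\ref{thm:main} contains the main theorems of \cite{LP} and \cite{DNNP}, and removes their hypothesis on the $p_n$. In case (I), the limits \eqref{eq:ratio} require nothing of $\mu$ outside $[a',b']$ beyond compact support.

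(b) The extreme cases of \eqref{eq:range} are $(p,q)=(1,\infty)$ and $(\infty,2/3)$. Thus for bounded weights it suffices that $(\mu')^{-2/3}$ be integrable. No smaller exponent suffices, even for continuous weights with a single zero.

(c) The main new estimate is Lemma~\ref{lem:key}, which replaces the pointwise decay of the reproducing kernel used in \cite{LP}. It exploits the fact that a polynomial space is closed under division by zeros. For first moments, this de Branges structure was used by Antezana, Marzo and Olsen \cite{AMO}. The splitting into a central and a tail term follows \cite{LP}, and quadratic bounds like \eqref{eq:quad} appear in \cite{LP,Gass1}. Our examples place extra mass near the zeros of a polynomial, a device that goes back to Rakhmanov's solution of Steklov's problem \cite{Rak}.
\end{rems}

In Section~\ref{sec2} we deduce Theorems~\ref{thm:main} and \ref{thm:sharp}(a) from six lemmas. Section~\ref{sec3} contains polynomial estimates, and Section~\ref{sec4} the covariance bound. The tail and central terms are treated in Section~\ref{sec5}, and the normal approximation in Section~\ref{sec6}. The examples are constructed in Section~\ref{sec7}.

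The symbols $\lesssim,\gtrsim,\asymp$ and $C$ involve positive constants that do not depend on $n$, nor on the points, cells and polynomials under consideration. Dependence on the set $\Omega$ below is shown by a subscript. We always take $n$ sufficiently large.

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:sharp}(a)}\label{sec2}

In Sections \ref{sec2}--\ref{sec6}, the pair $(\mu,X)$ is of type $(p,q)$. We write $N=N_n$ and
\[
K(x,y)=\sum_{j=0}^np_j(x)p_j(y),\qquad \omega_n(x)=\frac1n\mu'(x)K(x,x).
\]
Let
\begin{equation}\label{eq:r}
p_*=\frac32-\frac1{2p},\qquad r=\min\Big\{1,\frac{p_*}{1/p+1/q}\Big\}.
\end{equation}
Then $r=1$ precisely when \eqref{eq:range} holds, and otherwise $\kappa=2/(1+r)$.

In case (I), let $U=[a',b']$ and let $E$ be the convex hull of $\supp\mu$. In case (II), let $U=E=\supp\mu$. We include the endpoints of the components of $U$ among the $t_i$. Let $\sigma$ be the sum of the arcsine probability measures of these components. In case (II), $\sigma\asymp\nu$.

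For a compact interval $J$ with center $x_J$ and length $2\ell_J$, put
\[
R_J(z)=1+\frac{|z-x_J|}{\ell_J},\qquad k_J=1+\#\{t:p_{n+1}(t)=0,\ |t-x_J|\le4\ell_J\}.
\]
Divide each component of $E$ into $n$ closed \emph{cells} by the affine images of the points $\cos(\pi j/n)$, $0\le j\le n$. From $|\cos\theta-\cos\theta'|\ge\pi^{-1}|\theta-\theta'|\sin\theta'$ on $[0,\pi]^2$, we see that for real $t$ and $\varrho\ge1$ the cells satisfy
\begin{equation}\label{eq:count}
\#\{J:R_J(t)\le\varrho\}\lesssim\varrho,\qquad \sum_{J:\,R_J(t)\ge\varrho}R_J(t)^{-2}\lesssim\frac1\varrho .
\end{equation}
Let $\cC$ consist of the cells meeting $X$ in case (I), and of all cells in case (II). Each $J\in\cC$ lies in a component $U_J$ of $U$, and
\begin{equation}\label{eq:geom}
\dist(x_J,\partial U_J)\asymp n^2\ell_J^2,\qquad n^{-2}\lesssim\ell_J\lesssim n^{-1},\qquad\sigma(J)\asymp n^{-1}.
\end{equation}
Let $\cC'$ consist of the cells $J\subset X$ with $R_J(t_i)\ge4n^{1/3}$ for all $i$. For such a cell, the interval $J^*=\{t:R_J(t)\le n^{1/3}\}$ lies in $U_J$, and $n\,d\sigma\asymp dt/\ell_J$ on $J^*$. For a family $\cB$ of cells we put $N(\cB)=\sum_{J\in\cB}N(J)$.

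\begin{lem}\label{lem:mom}
For every compact interval $J$, we have $(\E N(J)^4)^{1/4}\lesssim k_J$.
\end{lem}

\begin{proof} See Section~\ref{sec3}. \end{proof}

In \eqref{eq:A} we attach to each $J\in\cC$ a number $A_J\ge1$, which measures how unevenly $\mu$ is distributed near $J$.

\begin{lem}\label{lem:A}
\begin{enumerate}
\item[(a)] For $J\in\cC$, we have $2^{k_J}\lesssim A_J\le n^C$.
\item[(b)] There is $\phi\in L^1(\sigma)$, independent of $n$, such that $A_J^r\lesssim n\int_{J^*}\phi R_J^{-2}\,d\sigma$ for $J\in\cC'$.
\item[(c)] $\E\big(N(X)-N(\cC')\big)^2\lesssim n^{2/3}\log^2n$.
\end{enumerate}
\end{lem}

\begin{proof} See Section~\ref{sec3}. \end{proof}

\begin{lem}\label{lem:cov}
Let $\Gamma_J=k_J^42^{-k_J}A_J$. For all $\cB,\cB'\subset\cC$,
\[
\sum_{I\in\cB}\sum_{J\in\cB'}|\Cov(N(I),N(J))|\lesssim\Big(\sum_{I\in\cB}\Gamma_I\Big)^{1/2}\Big(\sum_{J\in\cB'}\Gamma_J\Big)^{1/2}.
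\]
\end{lem}

\begin{proof} See Section~\ref{sec4}. \end{proof}

In the remaining three lemmas we assume \eqref{eq:range}.

\begin{lem}\label{lem:good}
Given $\eta>0$, there is a compact set $\Omega$ of positive measure in the interior of $X\cap U$, containing no $t_i$, with $\sigma(X\setminus\Omega)<\eta$ and with the following properties, uniformly for $x\in\Omega$.
\begin{enumerate}
\item[(a)] $\omega_n(x)\asymp_\Omega1$, and $A_J\lesssim_\Omega1$ for cells $J$ containing $x$.
\item[(b)] Locally uniformly for $u,u'\in\mathbb C$,
\[
\frac1{K(x,x)}K\Big(x+\frac u{n\omega_n(x)},x+\frac{u'}{n\omega_n(x)}\Big)\longrightarrow S(u-u').
\]
\item[(c)] $\delta^{-1}\int_{-\delta}^{\delta}|\mu'(x+t)/\mu'(x)-1|\,dt\to0$ as $\delta\to0$.
\end{enumerate}
\end{lem}

\begin{proof} See Section~\ref{sec5}. \end{proof}

Call a cell \emph{good} if it meets $\Omega$, and let $\mathcal G$ be the family of good cells. Good cells have length $\asymp_\Omega1/n$. For a large fixed $\Lambda$ and $I\in\mathcal G$, let $I_\Lambda$ be the union of the cells at distance at most $2\Lambda/n$ from $I$. All these cells belong to $\cC'$ when $n$ is large.

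\begin{lem}\label{lem:local}
Uniformly for $I\in\mathcal G$ and $x\in I\cap\Omega$, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{J\in\mathcal G,\ J\not\subset I_\Lambda}|\Cov(N(I),N(J))|\lesssim_\Omega\Lambda^{-1}+o(1)$;
\item[(b)] $\E N(I)=n\omega_n(x)|I|/\sqrt3+o(1)$, and
\[
\Cov(N(I),N(I_\Lambda))=c\,n\omega_n(x)|I|+O_\Omega(\Lambda^{-1})+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof} See Section~\ref{sec5}. \end{proof}

\begin{lem}\label{lem:smooth}
For each $\eps>0$ there are smooth functions $Y_n$ of $(\xi_0,\dots,\xi_n)$, and a constant $C$ depending on $\Omega$ and $\eps$, such that
\[
\Var(N(\mathcal G)-Y_n)\le\eps n,\qquad|\nabla Y_n|\le C\sqrt n,\qquad\|\nabla^2Y_n\|_{\rm op}\le C .
\]
\end{lem}

\begin{proof} See Section~\ref{sec6}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:A}(b) and \eqref{eq:count}, for all $\cB\subset\cC'$ and $T\ge1$,
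\begin{equation}\label{eq:UI}
\sum_{J\in\cB}A_J^r\lesssim T\,\#\cB+n\int_{\{\phi>T\}}\phi\,d\sigma .
\end{equation}
Here $r=1$, and $k_J,\Gamma_J\lesssim A_J$. The family $\cB=\cC'\setminus\mathcal G$ has $O(\eta n)$ members by \eqref{eq:geom}. Taking $T=\eta^{-1/2}$ for this family, we obtain
\begin{equation}\label{eq:bad}
\sum_{J\in\cB}A_J\le\epsilon(\eta)n,\qquad \sum_{J\in\cC'}A_J\lesssim n,
\end{equation}
where $\epsilon(\eta)\to0$ as $\eta\to0$. By Lemma~\ref{lem:cov}, $\Var N(\cC')\lesssim n$, and the covariances involving a cell of $\cB$ have absolute sum $O(n\sqrt{\epsilon(\eta)})$. Lemmas \ref{lem:A}(c) and \ref{lem:local}(a) now give
\[
\Var N(X)=\sum_{I\in\mathcal G}\Cov(N(I),N(I_\Lambda))+O\big(n\sqrt{\epsilon(\eta)}\big)+O_\Omega(n/\Lambda)+o(n).
\]
Integrate the relations in Lemma~\ref{lem:local}(b) against $dx/|I|$ over $I\cap\Omega$, and sum over $I\in\mathcal G$. Since $\Omega$ is compact, $\sum_{I\in\mathcal G}|I\setminus\Omega|/|I|=o(n)$. Letting first $n$ and then $\Lambda$ tend to infinity, we find
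\begin{equation}\label{eq:V}
\limsup_{n\to\infty}\Big|\frac1n\Var N(X)-c\int_\Omega\omega_n\,dx\Big|\lesssim\sqrt{\epsilon(\eta)}.
\end{equation}
In the same way, and by Lemma~\ref{lem:mom},
\[
\frac1n\E N(\mathcal G)=\frac1{\sqrt3}\int_\Omega\omega_n\,dx+o(1),\qquad0\le\frac1n\E\big(N(X)-N(\mathcal G)\big)\lesssim\epsilon(\eta)+o(1).
\]
One fixed $\Omega$ shows that $\E N(X)\gtrsim n$. Letting $\eta\to0$ then proves the first limit in \eqref{eq:ratio}.

If $\mu$ is regular, Simon \cite[Theorem 6.1]{Sim} proved that $\omega_n\to d\nu/dx$ in $L^1$ on every compact interval on which $\mu'>0$ a.e. Hence $\int_\Omega\omega_n\,dx\to\nu(\Omega)$, and \eqref{eq:limit} follows from \eqref{eq:V}.

Finally, $\Var N(X)\asymp n$, and $\Var N(\cB)\lesssim\epsilon(\eta)n$ by \eqref{eq:bad}. So Lemmas \ref{lem:A}(c) and \ref{lem:smooth} provide $Y_n$ for which $\limsup n^{-1}\Var(N(X)-Y_n)$ is as small as we wish; in particular $\Var Y_n\asymp n$. By Chatterjee's second order Poincar\'e inequality \cite[Theorem 2.2]{Cha}, the total variation distance from $Y_n$ to the normal law with the same mean and variance is at most
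\[
\frac{2\sqrt5\,(\E|\nabla Y_n|^4)^{1/4}(\E\|\nabla^2Y_n\|_{\rm op}^4)^{1/4}}{\Var Y_n}=O(n^{-1/2}).
\]
Thus the standardized $N(X)$ is approximated arbitrarily well in $L^2$ by asymptotically normal sequences. This proves the central limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The bound \eqref{eq:UI} holds also for $r<1$, and gives $\sum_{\cC'}k_J\Gamma_J^r\lesssim\sum_{\cC'}A_J^r\lesssim n$. Let $L=n^{1/(1+r)}$. Then, with sums over $\cC'$,
\[
\sum_{\Gamma_J\le L}\Gamma_J\lesssim nL^{1-r}=L^2,\qquad\sum_{\Gamma_J>L}k_J\lesssim nL^{-r}=L .
\]
Apply Lemma~\ref{lem:cov} to the first family and Lemma~\ref{lem:mom} to the second. Together with Lemma~\ref{lem:A}(c), this yields $\Var N(X)\lesssim L^2=n^\kappa$.
\end{proof}

\section{Auxiliary results}\label{sec3}

Let $\cP_n$ be the space of real polynomials of degree $\le n$, with the inner product and norm of $L^2(\mu)$. Then $G_n$ is a standard Gaussian vector in $\cP_n$. For real $x$, let $\cV_x$ be the span of $K(\cdot,x)$ and $\partial_xK(\cdot,x)$. Let $e_0(x),e_1(x)$ be the basis of $\cV_x$ obtained from these vectors by the Gram--Schmidt process, and let $P_x$ be the orthogonal projection onto $\cV_x$. The Kac--Rice formula \cite[Chapter 3]{AW} reads
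\begin{equation}\label{eq:KR}
\E N(J)=\int_J\rho_1(x)\,dx,\qquad\text{where}\quad\frac{d}{dx}e_0(x)=\pi\rho_1(x)e_1(x).
\end{equation}

\begin{lem}\label{lem:jensen}
Let $f=\sum\xi_jf_j$ be a finite sum, with $f_j$ analytic for $|u|\le3$. Suppose that $k\ge1$, $|u_0|\le1$, $\E|f(u_0)|^2>0$, and $\E|f(u)|^2\le e^k\E|f(u_0)|^2$ for $|u|\le3$. Then the number of zeros of $f$ in $[-1,1]$ has $L^4$ norm $\lesssim k$.
\end{lem}

\begin{proof}
Normalize so that $\E|f(u_0)|^2=1$, and let $M=\max_{|u|\le2}|f|$. Cauchy's formula gives $\E M^2\lesssim e^k$. The real or the imaginary part of $f(u_0)$ has variance at least $1/2$, so $\mathbb P(|f(u_0)|\le t)\lesssim t$. By Jensen's formula, the number of zeros is at most $C\log(M/|f(u_0)|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
We may assume $J=[-1,1]$. Let $x_0<\dots<x_n$ be the zeros of $p_{n+1}$. The Lagrange polynomials at these nodes are orthogonal, so in distribution
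\begin{equation}\label{eq:pf}
G_n(u)=p_{n+1}(u)\sum_{j=0}^n\frac{c_j\xi_j}{u-x_j},\qquad c_j\ne0 .
\end{equation}
Replacing $p_{n+1}(u)$ by $\prod_{|x_i|\le4}(u-x_i)$ does not change the zeros in $J$. The resulting sum $\sum\xi_jf_j$ satisfies $|f_j(u)|\le7^{k_J}|f_j(u_0)|$ for $|u|\le3$, with $u_0=\sqrt{-1}$. Now apply Lemma~\ref{lem:jensen}.
\end{proof}

Every $h\in\cV_x$ is quasi-orthogonal, in the sense that
\begin{equation}\label{eq:qo}
\int h(t)g(t)(t-x)^2\,d\mu(t)=0,\qquad\deg g\le n-2 .
\end{equation}

\begin{lem}\label{lem:zeros}
Let $0\ne h\in\cV_x$. Then $\deg h\ge n-1$, the zeros of $h$ are real and simple, and each component of $\R\setminus E$ contains at most one of them. An interval containing $j$ zeros of $p_{n+1}$ contains at least $j-5$ zeros of $h$.
\end{lem}

\begin{proof}
If $\deg h\le n-2$, then $g=h$ contradicts \eqref{eq:qo}. Similarly, $h$ has no real quadratic factor that is nonnegative on $E$, for the quotient could be taken as $g$. This proves the first sentence.

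Let $w_i>0$ be the Gauss quadrature weights at the $x_i$. By \eqref{eq:qo}, the vector $(w_ih(x_i)(x_i-x)^2)_i$ annihilates $\cP_{n-2}$. It therefore has the form $(\lambda(x_i)/p_{n+1}'(x_i))_i$ with $\lambda$ affine. If $\lambda=0$, then $h$ vanishes at every $x_i\ne x$. Otherwise $h$ changes sign on each $[x_i,x_{i+1}]$ that contains neither $x$ nor a zero of $\lambda$, and at most four such intervals are excluded.
\end{proof}

Next we construct peaking polynomials with matching upper and lower bounds. Let $D_J$ be the disk $|z-x_J|\le20\ell_J$.

\begin{lem}\label{lem:peak}
Fix $\eps\in(0,1)$. For each cell $J$ there is a complex polynomial $F$ of degree $\le\eps n$ with $|F|\asymp1/R_J$ on $E\cup D_J$.
\end{lem}

\begin{proof}
By symmetry, assume that $x_J$ is in the right half of its component $[\alpha,\alpha']$ of $E$. Choose $\alpha''>\alpha'$ with $(\alpha',\alpha'')\cap E=\emptyset$. Let $Q_0(z)=1-c_0(z-\alpha')(z-\alpha'')$, with $c_0>0$ so small that $Q_0(E)\subset[0,1]$. Note that $Q_0'>0$ on $[\alpha,\alpha']$. Write $Q_0(z)=\cos\theta(z)$ with $0\le\Re\theta\le\pi$, and let $Q=\cos l\theta$, where $l=\lfloor\eps n/2\rfloor$. This is a polynomial of degree $2l$.

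We have $\theta(x_J)\asymp n\ell_J$. On $D_J$, $\theta(x_J)|\theta(z)-\theta(x_J)|\lesssim|Q_0(z)-Q_0(x_J)|\lesssim\ell_J$, so $|\Im\theta|\lesssim1/n$ there. Thus $|Q|\lesssim1$ on $E\cup D_J$. At $z_0=x_J+iM\ell_J$, where $M\ge40$ is fixed, we have
\[
|\sin\Re\theta\,\sinh\Im\theta|=M\ell_JQ_0'(x_J),\qquad|\theta|\lesssim|z_0-\alpha'|^{1/2}\lesssim\sqrt M\,n\ell_J .
\]
Hence $|Q(z_0)|\ge l\sinh|\Im\theta|\gtrsim\eps\sqrt M$, with constants independent of $M$. Choose $M$ so that $|Q(z_0)|\ge2\max_{E\cup D_J}|Q|$, and put $F(z)=\ell_J(1-Q(z)/Q(z_0))/(z-z_0)$.
\end{proof}

We now fix some parameters. On $U$, the density $W=d\mu/d\sigma$ satisfies $W\asymp W_0v$, where $W_0$ is a product of real powers of the $|x-t_i|$. By H\"older's inequality, we can choose $0<s\le\min\{1,q\}$ with $W^{-s}\in L^1(\sigma)$. Choose $d\ge3+3/s$ so large that
\begin{equation}\label{eq:d}
n^{1-d/3}\le W_0(x_J)^{-s},\qquad J\in\cC'.
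\end{equation}
This is possible because $|x_J-t_i|\gtrsim n^{-2}$ for these cells. Choose an integer $m$ with $2s(m-1)\ge d$ and $2m\ge d+6$. Let $m_0$ be the number of components of $\R\setminus E$, and let $m_1=3m+5+m_0$. From now on, $F=F_J$ is the polynomial of Lemma~\ref{lem:peak} with $\eps=1/(2m_1)$.

For $J\in\cC$ and $h\in\cP_n$, define
\[
\beta_J=\frac1n\Big(n\int_UW^{-s}R_J^{-d}\,d\sigma\Big)^{-1/s},\qquad\cE_J(h)=\int h^2R_J^{-2}\,d\mu .
\]
By the choice of $s$ and by \eqref{eq:count},
\begin{equation}\label{eq:energy}
\beta_J\gtrsim n^{-1-1/s},\qquad\sum_J\cE_J(h)\lesssim\|h\|^2 .
\end{equation}
Let $A_J$ be the least positive integer $A$ such that
\begin{equation}\label{eq:A}
\int_BR_J^{-d}\,d\mu\le A\beta_J\quad\text{for all intervals $B$ of length }\ell_J/\sqrt A .
\end{equation}
Summing over such intervals gives, for all real $\zeta$,
\begin{equation}\label{eq:poisson}
\int\frac{R_J(t)^{-d}\,d\mu(t)}{A_J^{-1}+(t-\zeta)^2/\ell_J^2}\lesssim A_J^2\beta_J,\qquad\text{and in particular}\quad\int R_J^{-d-2}\,d\mu\lesssim A_J^2\beta_J .
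\end{equation}

\begin{lem}\label{lem:point}
Let $J\in\cC$, $h\in\cP_n$ and $H=(\cE_J(h)/\beta_J)^{1/2}$.
\begin{enumerate}
\item[(a)] $|h|\lesssim H$ on $D_J$.
\item[(b)] If $\zeta\in U_J$ and $h(\zeta)=0$, then $\ell_J|h'(\zeta)|\lesssim R_J(\zeta)^{m+1}H$.
\item[(c)] If $h\in\cV_x$ for some real $x$, then $|h(z)|\lesssim2^{-k_J}H$ for $|z-x_J|\le3\ell_J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=hF^m$, so that $\deg f\le2n$. We use the classical inequalities of Nikolskii, Bernstein and Markov \cite[Chapter 4]{DL}. The first of these and H\"older's inequality give
\[
\max_{U_J}|f|^{\frac{2s}{1+s}}\lesssim n\int_{U_J}|f|^{\frac{2s}{1+s}}\,d\sigma\lesssim\big(n\cE_J(h)\big)^{\frac s{1+s}}\Big(n\int_UW^{-s}R_J^{-2s(m-1)}\,d\sigma\Big)^{\frac1{1+s}} .
\]
Thus $\max_{U_J}|f|\lesssim H$.

(a) By \eqref{eq:geom}, the Green function of $\overline{\mathbb C}\setminus U_J$ with pole at infinity is $O(1/n)$ on $D_J$. The Bernstein--Walsh inequality gives $|f|\lesssim H$ on $D_J$, where $|F|\asymp1$.

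(b) If $|\zeta-x_J|\le\frac12\dist(x_J,\partial U_J)$, Bernstein's inequality gives $\ell_J|f'(\zeta)|\lesssim H$. Otherwise $R_J(\zeta)\gtrsim n^2\ell_J$, and Markov's inequality gives $\ell_J|f'(\zeta)|\lesssim R_J(\zeta)H$. Now use $f'(\zeta)=h'(\zeta)F(\zeta)^m$.

(c) By Lemma~\ref{lem:zeros}, $h$ has at least $k_J-6$ zeros within $4\ell_J$ of $x_J$. Their Blaschke factors for $D_J$ have modulus less than $1/2$ when $|z-x_J|\le3\ell_J$. So (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
(a) Any $A\ge\mu(\R)/\beta_J$ satisfies \eqref{eq:A}, so $A_J\le n^C$. The extremal property of $K$, \eqref{eq:poisson}, and Lemma~\ref{lem:point}(c) for $h=e_0(x_J)$ give
\[
\frac1{A_J^2\beta_J}\lesssim\frac{|F(x_J)|^{2m}}{\int|F|^{2m}d\mu}\le K(x_J,x_J)=h(x_J)^2\lesssim\frac{4^{-k_J}}{\beta_J}.
\]

(b) Let $V$ be the $L^p$ norm of $v$, and $V'$ the $L^q$ (quasi)norm of $1/v$, for the measure $nR_J^{-2}d\sigma$ on $J^*$. This measure has bounded mass, and $W_0\asymp W_0(x_J)$ on $J^*$. Split the integral defining $\beta_J$ into the parts over $J^*$ and its complement. H\"older's inequality and \eqref{eq:d} show that
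\[
\beta_J\gtrsim\frac{W_0(x_J)}{n(1+V')} .
\]
For an interval $B$ of length $\ell_J/\sqrt A$, the same splitting and \eqref{eq:energy} give
\[
\int_BR_J^{-d}\,d\mu\lesssim\frac{W_0(x_J)}n\,VA^{-(1-1/p)/2}+n^{-d/3}\lesssim\beta_J\big(V(1+V')A^{1-p_*}+1\big).
\]
Hence $A_J^{p_*}\lesssim(1+V)(1+V')$. As $r(1/p+1/q)\le p_*$, Young's inequality yields $A_J^r\lesssim1+V^p+(V')^q$. So we can take $\phi=1+v^p+v^{-q}$. In the last two formulas a term with an infinite exponent is omitted. In case (I) we set $\phi=0$ off a fixed compact subinterval of $(a',b')$ containing all the $J^*$, so that $\phi\in L^1(\sigma)$ in both cases.

(c) By \eqref{eq:count}, the part of $X\cap E$ not covered by $\cC'$ is covered by $O(n^{1/3})$ cells of $\cC$. Each has $k_J\lesssim\log n$ by (a), and Lemma~\ref{lem:mom} applies.

In case (II) we must also consider $\R\setminus E$. Next to a cell $J$ at the end of a component, the interval $I$ of length $\ell_J$ just outside $E$ has $k_I\le k_J\lesssim\log n$. Let $E\subset[-M,M]$. The rest of $[-10M,10M]\setminus E$ is covered by $O(\log n)$ intervals whose fourfold dilates miss $E$. These have $k_I\le2$, since $p_{n+1}$ has at most one zero in each gap. For $|t|\ge10M$, we put $u=10M/t$ and, in view of \eqref{eq:pf}, apply Lemma~\ref{lem:jensen} to $\sum c_j\xi_j/(1-ux_j/(10M))$. Altogether $\E N(\R\setminus E)^2\lesssim\log^2n$.
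\end{proof}

\section{The covariance bound - Lemma \ref{lem:cov}}\label{sec4}

Put
\[
\psi(x,y)^2=\sum_{i,j=0}^1\langle e_i(x),e_j(y)\rangle^2=\|P_ye_0(x)\|^2+\|P_ye_1(x)\|^2 .
\]

\begin{lem}\label{lem:pair}
Each cell $J$ carries a probability measure $\tau_J$ such that, for any two cells $I,J$,
\[
|\Cov(N(I),N(J))|\lesssim k_I^2k_J^2\Psi_{IJ},\qquad\text{where}\quad\Psi_{IJ}=\iint\psi^2\,d\tau_I\,d\tau_J .
\]
\end{lem}

\begin{proof}
By \eqref{eq:KR} and Lemma~\ref{lem:mom}, the curve $e_0(J)$ has length $\lesssim k_J$. Choose $O(k_J)$ points of $J$ whose images form a $\frac18$-net of this curve. Add unit masses at these points to $\rho_1dx|_J$. The resulting measure has mass $\lesssim k_J$, and we let $\tau_J$ be its normalization.

Suppose first that $|\langle e_0(x),e_0(y)\rangle|>1/2$ for some $x\in I$, $y\in J$. Then $\psi\ge1/4$ at some pair of net points, so $\Psi_{IJ}\gtrsim1/(k_Ik_J)$. The covariance is $O(k_Ik_J)$ by Lemma~\ref{lem:mom}, and the claim follows.

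Otherwise $I$ and $J$ are disjoint, and the Kac--Rice formula gives
\[
\Cov(N(I),N(J))=\pi^2\int_I\int_J\big(\Phi(\mathbf R(x,y))-\Phi(0)\big)\rho_1(x)\rho_1(y)\,dy\,dx .
\]
Here $\mathbf R=(\langle e_i(x),e_j(y)\rangle)_{i,j=0}^1$ and $\Phi(\mathbf R)=\iint|tt'|\,f_{\mathbf R}(0,t,0,t')\,dt\,dt'$, where $f_{\mathbf R}$ is the joint density of two standard Gaussian vectors in $\R^2$ with cross-covariance $\mathbf R$. Conditioning does not increase Gaussian variances, so $\Phi$ is bounded when $|\mathbf R_{00}|\le1/2$. It is smooth near $0$, and changing the sign of one vector shows that it is even. Therefore
\begin{equation}\label{eq:quad}
|\Phi(\mathbf R)-\Phi(0)|\lesssim\sum_{i,j}\mathbf R_{ij}^2\qquad\text{if }|\mathbf R_{00}|\le\tfrac12 .
\end{equation}
So the covariance is $O(k_Ik_J\Psi_{IJ})$ in this case.
\end{proof}

The next lemma is the source of the range \eqref{eq:range}.

\begin{lem}\label{lem:key}
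Let $J\in\cC$, $y\in J$, $|x-x_J|\ge2\ell_J$ and $h\in\cV_x$. Then
\[
\|P_yh\|^2\lesssim2^{-k_J}A_J\,\cE_J(h).
\]
\end{lem}

\begin{proof}
Make an affine change of variable, carrying $\mu$, $E$ and $U_J$ along, so that $J=[-1,1]$. Then $|x|\ge2$ and $R(t):=R_J(t)=1+|t|$. Write $k,A,\beta,\cE$ for $k_J,A_J,\beta_J,\cE_J(h)$, and let $H=(\cE/\beta)^{1/2}$. We may assume $P_yh\ne0$.

The functional $\cL g=\langle g,P_yh\rangle/\|P_yh\|^2$ on $\cP_n$ has the form $\alpha g(y)+\alpha'g'(y)$. It satisfies $\cL h=1$ and $\|\cL\|=1/\|P_yh\|$. We bound its norm from below by testing it on the polynomials
\[
g_\zeta(t)=(t-x)h_\zeta(t),\qquad h_\zeta(t)=\frac{h(t)}{t-\zeta},
\]
where $\zeta$ runs over the zeros of $h$. The $g_\zeta$ are mutually orthogonal by \eqref{eq:qo}. A direct computation gives
\[
(y-\zeta)^2\cL g_\zeta=\lambda(\zeta),\qquad\lambda(t)=(y-x)(y-t)+\alpha'h(y)(x-t).
\]
Since $\lambda$ is affine and $\lambda(x)=(x-y)^2\ge x^2/4$, we have $\max_J|\lambda|\ge|x|/4$. With $\lambda_0=\lambda/\max_J|\lambda|$, Bessel's inequality yields
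\begin{equation}\label{eq:bessel}
\frac1{\|P_yh\|^2}\gtrsim\sum_\zeta\frac{x^2\lambda_0(\zeta)^2}{R(\zeta)^4\|g_\zeta\|^2}.
\end{equation}
Put $\eta_\zeta=|h'(\zeta)|/H$. Let $Z$ be the set of zeros $\zeta\in E$ for which $\zeta\in U_J$ or $\eta_\zeta\le1$. By Lemma~\ref{lem:point}(b),
\begin{equation}\label{eq:tame}
\eta_\zeta\lesssim R(\zeta)^{m+1},\qquad\zeta\in Z .
\end{equation}

\noindent\textbf{Step 1: the norm of $g_\zeta$.}
Let $\zeta\in Z$. The polynomial $h_\zeta-h'(\zeta)(F/F(\zeta))^m$ has degree $\le n-1$ and vanishes at $\zeta$. Using its quotient by $t-\zeta$ in \eqref{eq:qo}, and then $|t-x|\le|x|R(t)$, we get
\[
\|g_\zeta\|^2=h'(\zeta)\int g_\zeta\,(t-x)\Big(\frac F{F(\zeta)}\Big)^md\mu\lesssim\eta_\zeta H|x|R(\zeta)^m\int|g_\zeta|R^{1-m}\,d\mu .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:poisson}, the square of the last integral is at most
\[
\int g_\zeta^2\,\frac{A^{-1}+(t-\zeta)^2}{R^4}\,d\mu\int\frac{R^{6-2m}\,d\mu}{A^{-1}+(t-\zeta)^2}\lesssim\big(A^{-1}\|g_\zeta\|^2+x^2\cE\big)A^2\beta .
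\]
So the ratio $T=\|g_\zeta\|^2/(x^2A\cE)$ satisfies $T\lesssim\eta_\zeta R(\zeta)^m\sqrt{1+T}$. It follows that $T\lesssim\eta_\zeta R(\zeta)^m+\eta_\zeta^2R(\zeta)^{2m}$. By \eqref{eq:tame},
\begin{equation}\label{eq:norm}
\|g_\zeta\|^2\lesssim x^2A\,\cE\,\eta_\zeta R(\zeta)^{3m+1}.
\end{equation}

\noindent\textbf{Step 2: the slopes $\eta_\zeta$ cannot all be large.}
Let $\chi(t)$ be the product of $(t-\zeta)/R(\zeta)$ over the zeros of $h$ outside $E$. There are at most $m_0$ such zeros by Lemma~\ref{lem:zeros}. Thus $\chi\lambda_0^2$ is a product of boundedly many affine functions, each of maximum modulus $1$ on $J$, and there is $t_0\in J$ with $|\chi(t_0)|\lambda_0(t_0)^2\gtrsim1$. The polynomial $f=F^{m_1}\chi\lambda_0^2$ has degree less than $\deg h$. Lagrange interpolation at the zeros of $h$ gives
\[
1\lesssim|f(t_0)|\le\sum_{\zeta\in E}\frac{|f(\zeta)|}{|h'(\zeta)|}\,|h_\zeta(t_0)| .
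\]
Here $|f(\zeta)|\lesssim\lambda_0(\zeta)^2R(\zeta)^{-3m-5}$. Also $|h_\zeta(t_0)|\le\max_{|z|\le3}|h|$; this is clear if $|\zeta|\ge2$, and follows from the maximum principle otherwise. By Lemma~\ref{lem:point}(c), $|h_\zeta(t_0)|\lesssim2^{-k}H$. Hence
\begin{equation}\label{eq:slopes}
\sum_{\zeta\in E}\frac{\lambda_0(\zeta)^2}{\eta_\zeta R(\zeta)^{3m+5}}\gtrsim2^k .
\end{equation}
There are at most $n$ zeros in $E\setminus Z$. They satisfy $\eta_\zeta>1$, $R(\zeta)\gtrsim n$ and $|\lambda_0(\zeta)|\le R(\zeta)$, so they contribute $o(1)$. Thus \eqref{eq:slopes} holds with the sum restricted to $Z$. Combining this with \eqref{eq:bessel} and \eqref{eq:norm}, we obtain $\|P_yh\|^{-2}\gtrsim2^k/(A\cE)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
For real $x$ and a unit vector $h\in\cV_x$, we claim that
\[
\sum_{J\in\cC}\frac{2^{k_J}}{A_J}\max_{y\in J}\|P_yh\|^2\lesssim1 .
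\]
For cells with $|x-x_J|\ge2\ell_J$, use Lemma~\ref{lem:key} and \eqref{eq:energy}. There are $O(1)$ other cells by \eqref{eq:count}, and each contributes $O(1)$ by Lemma~\ref{lem:A}(a). Taking $h=e_0(x),e_1(x)$ and integrating against $\tau_I$, we get $\sum_Jk_J^4\Gamma_J^{-1}\Psi_{IJ}\lesssim1$ for each $I$. The lemma now follows from Lemma~\ref{lem:pair}, the symmetry of $\Psi_{IJ}$, and
\[
\sum_{\cB\times\cB'}k_I^2k_J^2\Psi_{IJ}\le\Big(\sum_{\cB\times\cB'}\Gamma_I\frac{k_J^4}{\Gamma_J}\Psi_{IJ}\Big)^{1/2}\Big(\sum_{\cB\times\cB'}\Gamma_J\frac{k_I^4}{\Gamma_I}\Psi_{IJ}\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{The tail and central terms - Lemmas \ref{lem:good} and \ref{lem:local}}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By Egorov's theorem and inner regularity, it is enough to verify (a)--(c) at almost every $x\in X\cap U$, with constants depending on $x$. Part (c) is Lebesgue's theorem. Part (b) holds at every Lebesgue point with $0<\mu'(x)<\infty$, for any compactly supported $\mu$, by the theorem of Eichinger, Luki\'c and Simanek \cite[Theorem 1.2]{ELS}.

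For (a), take an interior point $x\notin\{t_i\}$ at which the Hardy--Littlewood maximal functions of $\phi\,d\sigma$, $W^{-s}d\sigma$ and $\mu$ are finite. A cell $J$ containing $x$ belongs to $\cC'$ for large $n$. Then $A_J$, $1/(n\beta_J)$ and $n\int R_J^{-2}d\mu$ are bounded in $n$, the first by Lemma~\ref{lem:A}(b). The extremal property of $K$, applied to $F$, and Lemma~\ref{lem:point}(a) give
\[
\Big(\int R_J^{-2}d\mu\Big)^{-1}\lesssim K(x,x)\lesssim\frac1{\beta_J}.
\]
So $\omega_n(x)$ stays bounded away from $0$ and $\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}(a)]
Let $x\in I\cap\Omega$ and $x'\in I$, and let $h$ be $e_0(x')$ or $e_1(x')$. Use the variable $u=n\omega_n(x)(t-x)$, and let $u'$ correspond to $x'$. By Lemma~\ref{lem:good}(b), which may be differentiated, $h/\sqrt{K(x,x)}$ equals $S(u-u')+o(1)$ or $-\frac{\sqrt3}\pi S'(u-u')+o(1)$, locally uniformly in $u$. Both limit functions have norm $1$ in $L^2(\R)$ and are $O(1/|u-u'|)$. Since $\|h\|=1$, parts (a) and (c) of that lemma imply
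\[
\int_{|t-x'|>\Lambda/n}h^2\,d\mu=1-\int_{|t-x'|\le\Lambda/n}h^2\,d\mu\lesssim_\Omega\Lambda^{-1}+o(1).
\]
If $|t-x'|\le\Lambda/n$ and $J\not\subset I_\Lambda$, then $R_J(t)\gtrsim\Lambda$. Hence \eqref{eq:count} gives $\sum_{J\not\subset I_\Lambda}\cE_J(h)\lesssim_\Omega\Lambda^{-1}+o(1)$. On good cells $A_J$ and $k_J$ are bounded, so Lemmas \ref{lem:pair} and \ref{lem:key} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}(b)]
Take any sequence of good cells $I$ and points $x\in I\cap\Omega$, with $n\to\infty$. By Lemma~\ref{lem:good}(b), the random entire functions
\begin{equation}\label{eq:Zn}
Z_n(u)=K(x,x)^{-1/2}\,G_n\Big(x+\frac u{n\omega_n(x)}\Big)
\end{equation}
converge in distribution to the stationary Gaussian process $Z_\infty$ with covariance $S$. After passing to a subsequence, the rescaled intervals $I$ and $I_\Lambda$ converge to intervals $I'\subset I''$, with $\dist(I',\partial I'')\gtrsim_\Omega\Lambda$. Almost surely, the real zeros of $Z_\infty$ are simple and avoid the four endpoints. So the two zero counts converge jointly in distribution. Their fourth moments are bounded by Lemma~\ref{lem:jensen}, hence their means and their covariance converge.

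By the Kac--Rice formulas for $Z_\infty$, the limiting mean of $N(I)$ is $|I'|/\sqrt3$, and the limiting covariance is
\[
\frac{|I'|}{\sqrt3}+\int_{I'}\int_{I''}\Xi(u-u')\,du'\,du=c\,|I'|+O_\Omega(\Lambda^{-1}).
\]
Here we used \eqref{eq:c} and the bound $\Xi(u)=O(u^{-2})$ at infinity, which follows from \eqref{eq:quad}. As the sequence was arbitrary, the estimates are uniform.
\end{proof}

\section{The normal approximation - Lemma \ref{lem:smooth}}\label{sec6}

We approximate zeros by sign changes on a grid. The errors are controlled by the following standard Gaussian inequality.

\begin{lem}\label{lem:proj}
Let $\Pi_i$ be finitely many orthogonal projections on $\cP_n$ with $\sum_i\Pi_i\le B\cdot\mathrm{Id}$, and let $Y_i$ be a square integrable function of $\Pi_iG_n$. Then $\Var\sum_iY_i\le B\sum_i\Var Y_i$.
\end{lem}

\begin{proof}
Assume the $Y_i$ are centered, and let $Y=\sum Y_i$. The conditional expectation $\E_i$ given $\Pi_iG_n$ acts on the $l$th Wiener chaos, $l\ge1$, as $\Pi_i^{\otimes l}\le\Pi_i\otimes\mathrm{Id}^{\otimes(l-1)}$. So $\sum_i\E(\E_iY)^2\le B\,\E Y^2$. Now apply the Cauchy--Schwarz inequality to $\E Y^2=\sum_i\E(Y_i\,\E_iY)$.
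\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\Pi$ be the projection onto the span of the $K(\cdot,y)$ for at most three points $y$ of a good cell $J$. We claim that
\begin{equation}\label{eq:three}
\|\Pi h\|^2\lesssim_\Omega\cE_J(h),\qquad h\in\cP_n .
\end{equation}
Let $Q$ be the Lagrange interpolant of $h/F^m$ at these points. By Lemma~\ref{lem:point}(a) and Cauchy's formula for divided differences, $|Q|\lesssim(\cE_J(h)/\beta_J)^{1/2}R_J^2$. The polynomial $g=\Re(F^mQ)\in\cP_n$ agrees with $h$ at the points. So $\|\Pi h\|^2\le\|g\|^2\lesssim A_J^2\cE_J(h)$ by \eqref{eq:poisson}, which proves \eqref{eq:three}.

Next, in the variable of \eqref{eq:Zn}, consider a subinterval $[u,u+\delta]$ of a good cell. If it contains two zeros, then $|Z_n(u)|\le M\delta^2$ and $|Z_n'(u)|\le M\delta$, where $M$ is the maximum of $|Z_n''|$ on the cell. By Lemma~\ref{lem:good}(b), each moment of $M$ is bounded, and so is the density of $(Z_n(u),Z_n'(u))$. Considering separately the event $M>\delta^{-1/4}$, we see that the probability of two zeros is $O_\Omega(\delta^{5/2})$.

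Divide each good cell into $2^j$ equal intervals. Let $N^{(j)}$ be the number of these intervals at whose endpoints $G_n$ has opposite signs. For fixed $n$, $N^{(j)}\to N(\mathcal G)$ in $L^2$ as $j\to\infty$. The difference $N^{(j+1)}-N^{(j)}$ is a sum of $O(n2^j)$ variables with values in $\{0,2\}$. Each depends on three values of $G_n$, and vanishes unless its interval contains two zeros. By \eqref{eq:three} and \eqref{eq:energy}, Lemma~\ref{lem:proj} applies with $B\lesssim_\Omega2^j$, and gives
\[
\Var(N^{(j+1)}-N^{(j)})\lesssim_\Omega2^j\cdot n2^j\cdot2^{-5j/2}=n2^{-j/2}.
\]
Summing the standard deviations, we can fix $j$ so that $\Var(N(\mathcal G)-N^{(j)})\le\eps n/4$.

Now $N^{(j)}$ is a sum of $O(n)$ terms $\frac12(1-\operatorname{sgn}\langle G_n,e_0(y_i)\rangle\operatorname{sgn}\langle G_n,e_0(y_i')\rangle)$. Define $Y_n$ by replacing $\operatorname{sgn}t$ with $\tanh(t/\lambda)$. The mean square error in each term is $O(\lambda)$. By Lemma~\ref{lem:proj}, $\Var(N^{(j)}-Y_n)\le\eps n/4$ for a small fixed $\lambda>0$. If $\Pi_i$ projects onto the span of $e_0(y_i)$ and $e_0(y_i')$, then the derivatives of $Y_n$ along a unit vector $h$ satisfy
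\[
|\partial_hY_n|\le C\sum_i\|\Pi_ih\|\le C\sqrt n,\qquad|\partial_h^2Y_n|\le C\sum_i\|\Pi_ih\|^2\le C.\qedhere
\]
\end{proof}

\section{The examples - Theorems \ref{thm:sharp}(b) and \ref{thm:ex}}\label{sec7}

We put $x=\cos\theta$, so that $\cP_n$ consists of cosine polynomials, and regard $\mu$ as a measure on $[0,\pi]$. The interval $[-\frac12,\frac12]$ becomes $\Theta=[\frac\pi3,\frac{2\pi}3]$. Derivatives and intensities are taken with respect to $\theta$, and the letters $W$, $m$ and $\beta$ are given new meanings.

For $L\ge16$, let $\Upsilon_L$ be the even $\pi$-periodic function with
\[
\Upsilon_L(\theta)=\frac1L+\Big(1-\frac1L\Big)\pi\sqrt L\,\Big(1-\sqrt L\,\Big|\theta-\frac\pi2\Big|\Big)_+,\qquad0\le\theta\le\pi .
\]
It has mean $1$ and minimum $1/L$, while $\Upsilon_L\cos^2$ has mean at most $2/L$. For the weight $\Upsilon_L(k\theta)$, multiples of $\cos k\theta$ therefore have unusually small norm. We show that they move many zeros of $G_n$ at once.

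\begin{lem}\label{lem:res}
There are absolute constants $\eps_0,c_1>0$ with the following property. Let $\eps>0$, and let $k$ be an integer that is large in terms of $\eps$. Let $L\ge16$, and let $\cJ\subset\Theta$ be a finite union of disjoint closed intervals, each of length at least $Lk^{\eps-1}$. Suppose that $d\mu=W\,d\theta$, where $k^{-2}\le W\le k^2$ on $[0,\pi]$ and $W(\theta)=\Upsilon_L(k\theta)$ on $\cJ$. Then, for $m=\lfloor\eps_0k/L\rfloor$ and $n=k+m$,
\[
\Var N_n(\Theta)\ge c_1L|\cJ|\,n .
\]
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(k^{-D})$ for every $D$, with constants depending only on $D,\eps,\eps_0$. The constants in $O(\eps_0)$ are absolute. Let $\cJ'$ and $\cJ''$ be the unions of the middle halves and the middle quarters of the components of $\cJ$. Each component has length $\gtrsim\eps_0k^\eps/m$. The bounds on $W$ imply
\begin{equation}\label{eq:crude}
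\|f\|_\infty+\|f'\|_\infty\lesssim k^3\|f\|\quad(f\in\cP_n),\qquad K(\theta,\theta)\gtrsim k^{-2}.
\end{equation}
Note also that the frequencies of $\Upsilon_L(k\theta)$ are multiples of $2k$.

\smallskip
\noindent\textbf{Step 1: the covariance of $G_n$ and $G_n'$.}
Let $\theta_0\in\cJ'$ and $\cL f=\alpha f(\theta_0)+\alpha'f'(\theta_0)/k$, where $\alpha^2+(\alpha')^2/3=1$. We show that the norm of $\cL$ on $\cP_n$ satisfies
\begin{equation}\label{eq:jet}
\|\cL\|^2=\frac k\pi\,(1+O(\eps_0)).
\end{equation}

For the lower bound, take $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\eps_0,1-\eps_0]$. Put
\[
f(\theta)=\frac2\pi\sum_{j\ge1}\varphi(j/k)\Big(\alpha\cos j\theta_0-\alpha'\frac jk\sin j\theta_0\Big)\cos j\theta .
\]
Both $\cL f$ and $\int_0^\pi f^2d\theta$ equal $\frac k\pi(1+O(\eps_0))$. Repeated summation by parts shows that $f$ is negligible on $[0,\pi]\setminus\cJ$. Since $\deg f<k$, we have $\int_0^\pi f^2\Upsilon_L(k\theta)\,d\theta=\int_0^\pi f^2d\theta$, and this differs negligibly from $\|f\|^2$.

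For the upper bound, take a real even Schwartz function $\chi$ with spectrum in $[-1,1]$ and $|\chi|\le\chi(0)=1$. Given $f\in\cP_n$ with $\|f\|=1$, put $\tilde f(\theta)=f(\theta)\chi(m(\theta-\theta_0))$ on $\R$. Then $\cL\tilde f=\cL f$, and \eqref{eq:crude} gives $\int_\R\tilde f^2\Upsilon_L(k\theta)\,d\theta\le1+o(1)$. Write $\tilde f=f_1+f_2$, where the frequencies $\xi$ of $f_1$ satisfy $|\xi|\le k-2m$, and those of $f_2$ satisfy $||\xi|-k|\le2m$. The Fourier transforms of $f_1^2$ and $f_1f_2$ are continuous and vanish for $|\xi|\ge2k$, and $\int f_1f_2=0$. Hence
\[
\int_\R\tilde f^2\Upsilon_L(k\theta)\,d\theta=\int_\R f_1^2\,d\theta+\int_\R f_2^2\Upsilon_L(k\theta)\,d\theta\ge\int_\R f_1^2\,d\theta+\frac1L\int_\R f_2^2\,d\theta .
\]
Fourier inversion gives $|\cL f_1|^2\le\frac k\pi\int f_1^2$ and $|\cL f_2|^2\le Cm\int f_2^2$. By the Cauchy--Schwarz inequality, $|\cL f|^2\le(k/\pi+CmL)(1+o(1))$. As $mL\le\eps_0k$, this proves \eqref{eq:jet}.

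Thus on $\cJ'$ the covariance matrix of $(G_n,G_n'/k)$ is $\frac k\pi\big(\operatorname{diag}(1,\frac13)+O(\eps_0)\big)$. Consequently, for $h\in\cP_n$ and $\theta\in\cJ'$,
\begin{equation}\label{eq:dens}
\rho_1\big(\langle h,e_1\rangle^2-\langle h,e_0\rangle^2\big)=\frac1{\sqrt3}\Big(\frac{3(h')^2}{k^2}-h^2\Big)+O(\eps_0)\Big(\frac{(h')^2}{k^2}+h^2\Big).
\end{equation}
At all other points, the left side is at least $-k^Ch^2$ by \eqref{eq:crude}.

\smallskip
\noindent\textbf{Step 2: the second chaos.}
As is usual for Gaussian zeros (see, for example, \cite{ABF}), we bound the variance from below by projecting onto the second chaos. Let $h\in\cP_n$ be a unit vector. Multiplying the component of $G_n$ along $h$ by $\sqrt{1+t}$ changes the covariance kernel to $K+t\,h\otimes h$. This multiplies the variance of $G_n(\theta)$ by $1+t\langle h,e_0\rangle^2$, and the covariance determinant of $(G_n(\theta),G_n'(\theta))$ by $1+t\|P_\theta h\|^2$. Now $\pi\rho_1$ is the square root of that determinant divided by that variance. Differentiating \eqref{eq:KR} at $t=0$, we get
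\[
\mathcal Q(h):=\int_\Theta\rho_1\big(\langle h,e_1\rangle^2-\langle h,e_0\rangle^2\big)\,d\theta=\E\big[N_n(\Theta)(\langle G_n,h\rangle^2-1)\big].
\]
By Bessel's inequality, for orthonormal $h_i\in\cP_n$,
\begin{equation}\label{eq:chaos}
\Var N_n(\Theta)\ge\frac12\sum_i\mathcal Q(h_i)^2 .
\end{equation}

\noindent\textbf{Step 3: a subspace on which the quadratic form $\mathcal Q$ is large.}
Let $\varphi$ now be a real Schwartz function with spectrum in $[-2\pi,2\pi]$ and orthonormal integer translates, such as Meyer's scaling function. Put $\Delta=2\pi/m$ and $\varphi_i(\theta)=\Delta^{-1/2}\varphi(\theta/\Delta-i)$. For each integer $i$ with $i\Delta\in\cJ''$, let
\[
g_i(\theta)=\sum_{l\in\mathbb Z}\big(\varphi_i(2\pi l+\theta)+\varphi_i(2\pi l-\theta)\big).
\]
These are cosine polynomials of degree $\le m$. They are negligible on $[0,\pi]\setminus\cJ'$, and orthonormal in $L^2[0,\pi]$ up to negligible errors. So their span has dimension $\gtrsim m|\cJ|$.

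Take $g$ in this span with $\int_0^\pi g^2d\theta=1$, and let $h=g\cos k\theta\in\cP_n$. Since $\int_0^\pi(g')^2d\theta\le m^2$, both $\int_{\cJ'}h^2d\theta$ and $k^{-2}\int_{\cJ'}(h')^2d\theta$ equal $\frac12+O(\eps_0)$. By \eqref{eq:dens}, $\mathcal Q(h)\ge1/2$ if $\eps_0$ is small enough. On the other hand, $\|h\|^2$ differs negligibly from
\[
\int_0^\pi g^2\cos^2(k\theta)\,\Upsilon_L(k\theta)\,d\theta\le\frac2L .
\]
Thus $\mathcal Q(h)\ge\frac L6\|h\|^2$ on a subspace of dimension $\gtrsim m|\cJ|$. Applying \eqref{eq:chaos} to an orthonormal basis of this subspace gives $\Var N_n(\Theta)\gtrsim L^2m|\cJ|\gtrsim L|\cJ|n$.
\end{proof}

We shall use two further facts. Multiplying $\mu$ by a constant does not change $N_n$. Also, for fixed $n$, $\Var N_n(\Theta)$ is a continuous function of the moments of $\mu$ of order $\le2n$. Indeed, $N_n\le n$, and the coefficients of $G_n$ in a fixed basis are Gaussian, with covariance the inverse of the Gram matrix.

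\begin{proof}[Proof of Theorems \ref{thm:sharp}(b) and \ref{thm:ex}(a)]
For the first theorem let $\gamma=\kappa/2$. For the second let $\gamma=1$ and $p=\infty$. Put $b_0=\gamma p_*-(1-\gamma)/p$. In the first case $b_0=(1-\gamma)/q$ by \eqref{eq:r}, and in both cases $0<b_0\le3/2$. Let $\eps_j=1/(8j)$. For rapidly increasing integers $k_j$, to be chosen below, set
\[
L_j=k_j^{\gamma-2\eps_j},\qquad\delta_j=k_j^{\gamma-1-\eps_j},\qquad\beta_j=k_j^{-b_0}.
\]
We require that $L_j\ge16$, $5\delta_1<\pi/6$, $5\delta_{j+1}<\delta_j$, and $\sum_jk_j^{-\eps_j}\log k_j<\infty$.

Write $\varrho=|\theta-\pi/2|$. Let $W_*$ be the continuous function of $\varrho$ that equals $\beta_j$ on $[5\delta_{j+1},4\delta_j]$, is linear on $[4\delta_{j+1},5\delta_{j+1}]$, equals $\beta_1$ for $\varrho\ge4\delta_1$, and vanishes at $\varrho=0$. Let $0\le\chi_j\le1$ be continuous, supported in $\{\delta_j\le\varrho\le4\delta_j\}$, and equal to $1$ on $\cJ_j=\{2\delta_j\le\varrho\le3\delta_j\}$. Define
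\[
v(\cos\theta)=W(\theta)=W_*(\theta)+\sum_{j\ge1}\chi_j(\theta)\,\beta_j\big(L_j\Upsilon_{L_j}(k_j\theta)-1\big).
\]
The terms are nonnegative, so $W$ is positive and continuous for $\theta\ne\pi/2$. The $j$th term has $L^p$ norm
\[
\lesssim\beta_jL_j^{p_*}\delta_j^{1/p}\le k_j^{-2\eps_j}.
\]
So $W\in L^p$, and $W$ is continuous everywhere if $p=\infty$. Moreover, $W\ge\beta_j$ for $5\delta_{j+1}\le\varrho\le5\delta_j$. In the first case $\delta_j\beta_j^{-q}=k_j^{-\eps_j}$, so $1/W\in L^q$. In the second case $\delta_j|\log\beta_j|=\frac32k_j^{-\eps_j}\log k_j$, so $\log W\in L^1$.

Let $W_j$ equal $W$ for $\varrho\ge\delta_j$, and $\beta_j$ for $\varrho<\delta_j$. This weight depends only on $k_1,\dots,k_j$. Given $k_1,\dots,k_{j-1}$, Lemma~\ref{lem:res} applies to $W_j/(\beta_jL_j)$ and $\cJ_j$, with $\eps=\eps_j$, once $k_j$ is large enough. It gives a degree $n_j\asymp k_j$ at which the variance for $W_j$ is at least $2c_1L_j\delta_jn_j$. By taking the later $k_i$ large, we make $\|W-W_j\|_{L^1}$ so small that, for the weight $W$,
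\[
\Var N_{n_j}(\Theta)\ge c_1L_j\delta_jn_j\gtrsim n_j^{2\gamma-3\eps_j}.
\]
Each $k_i$ is subject to finitely many requirements, so the choices can be made inductively. The upper limit in \eqref{eq:exp} is therefore at least $2\gamma$. The reverse inequality follows from Theorem~\ref{thm:sharp}(a) in the first case, and from $N_n\le n$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(b)]
Let $M_1=2M/c_1$. Start with $\cJ_0=\Theta$ and a measure $\lambda_0$ on $\cJ_0$ of mass greater than $M_1$. Suppose that $\lambda_{j-1}$ has mass $M'>M_1$ and is carried by a finite union of intervals $\cJ_{j-1}$. For large $L_j$, choose a finite union of closed intervals $\cJ_j\subset\cJ_{j-1}$ with $(L_j-1)|\cJ_j|=M'$ and $|\cJ_j|<1/j$, such that $(L_j-1)\,d\theta|_{\cJ_j}$ is weakly close to $\lambda_{j-1}$. As $k_j\to\infty$, the measure
\[
d\lambda_j=\big(L_j\Upsilon_{L_j}(k_j\theta)-1\big)\,d\theta\big|_{\cJ_j}
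\]
tends weakly to $(L_j-1)\,d\theta|_{\cJ_j}$. So we can make $\lambda_j$ as close to $\lambda_{j-1}$ as we wish, and keep its mass above $M_1$.

For large $k_j$, Lemma~\ref{lem:res} applies to $(d\theta+d\lambda_j)/L_j$ with $\eps=1/2$. It gives a degree $n_j\ge j$ at which the variance is at least $c_1M_1n_j=2Mn_j$. If the successive approximations are close enough, then $\lambda_j$ converges weakly to a measure $\lambda$, and $d\theta+d\lambda$ satisfies $\Var N_{n_j}(\Theta)\ge Mn_j$ for every $j$. Finally, $\lambda$ is carried by the null set $\bigcap_j\cJ_j$. Its image under $\theta\mapsto\cos\theta$ is the required $\mu_s$.
\end{proof}

\end{document}
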